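# Skew Young Tableaux, Ratios of Schur Polynomials, and a Phase Transition in the Corner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banderier, Marchal, and Wallner proved that the south-east corner of a random triangular Young tableau fluctuates like a product of generalized gamma variables. We determine what happens when an arbitrary inner diagram is removed, so that the hook length formula is lost. For a triangle of side of order $n$, with critical exponent $\delta$, the law survives every removal that leaves $m\gg n^{1-\delta}$ cells in the first row. This threshold is sharp. We give a necessary and sufficient condition for convergence to the generalized gamma product, and we classify all the other limit laws: they form an infinite-dimensional family, indexed by the poles of their moment generating functions. The results extend to non-periodic boundaries. The main tool is a Lipschitz inequality for ratios of Schur polynomials, uniform in the partition and in the number of variables.

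## 1. Introduction

### 1.1. The south-east corner of a Young tableau

Let $\mu\subset\lambda$ be partitions. The *skew shape* $\lambda/\mu$ consists of the cells $(i,j)$ with $\mu_i<j\le\lambda_i$, with row 1 at the bottom. Suppose that it has $N$ cells, of which $m=\lambda_1-\mu_1\ge1$ lie in the first row. Choose a uniform standard Young tableau of this shape, and let $X$ be the entry of its south-east corner $(1,\lambda_1)$. We study
$$W:=N+1-X,\qquad Z:=\frac{W}{\mathbb E W},\qquad \rho:=\frac{m\,\mathbb EW}{N+1}.$$

**Definition 1.1.** A *pattern* is a sequence of integers $0=d_1<d_2<\cdots$. We write $H$ for the set of positive integers missing from it. The pattern of $\lambda$ is $d_i=\lambda_1-\lambda_i+i-1$. In this case $H$ is the set of hook lengths of the first row of $\lambda$, and we put
$$t=t(\lambda):=\prod_{h\in H}(1+1/h).$$
A sequence of partitions *approaches* a pattern $d$ if their patterns converge to $d$ coordinatewise.

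The triangle of parameters $(\ell,p,n)$ has rows $\lambda_i=\ell(n+1-\lceil i/p\rceil)$ for $1\le i\le pn$. It approaches the pattern formed by the integers with residue $0,\dots,p-1$ modulo $p+\ell$. Put $\delta=p/(p+\ell)$.

Let $\operatorname{GenGamma}(a,b)$ have density proportional to $x^{a-1}e^{-x^b}$ on $(0,\infty)$. With independent factors, define
$$G:=\prod_{i=p}^{p+\ell-1}\operatorname{GenGamma}(i,p+\ell),\qquad G':=(p+\ell)\!\!\prod_{i\in\{1,\dots,p-1,\,p+\ell\}}\!\!\operatorname{GenGamma}(i,p+\ell).$$
Banderier, Marchal, and Wallner [2, Theorem 4.2] proved that $n^{1-\delta}W/N\to G$ in law when $\mu=\varnothing$. (Comparing moments shows that $G$ is their $\operatorname{GenGammaProd}(p,\ell,p,\ell)$.) Their Theorem 4.23 treats other periodic boundaries. The proofs use the hook length formula to pass to a tree, and then to a Pólya urn.

### 1.2. A phase transition for the generalized gamma product

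For triangles, our results read as follows. They are proved for every pattern with $\sum_{i\ge2}1/d_i=\infty$, which includes all periodic boundaries and all lines of irrational slope.

**Theorem 1.2 (The corner of a skew triangle).** *Let $\lambda$ be the triangle of parameters $(\ell,p,n)$. Let $\mu=\mu^{(n)}\subset\lambda$ be arbitrary, subject to $m\to\infty$ as $n\to\infty$.*

**(a)** *$Z$ converges in law to $G/\mathbb EG$ if and only if $\rho\to\infty$. This holds for every choice of $\mu$ with $m/n^{1-\delta}\to\infty$.*

**(b)** *The threshold is sharp. If $\mu$ has one row and $m/n^{1-\delta}\to x\in[0,\infty)$, then*
$$\frac{mW}{N}\ \xrightarrow{\ \mathcal L\ }\ G\cdot G'_x,$$
*where $G'_x$ is independent of $G$ and distributed as $G'$ conditioned on $G'>x$.*

**(c)** *As $\mu$ varies, the limit laws of $Z$ are exactly the laws $\mathcal L_\alpha$ of Section 5. They are indexed by a compact set of sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$, which contains all those of sum at most 1. The moment generating function of $\mathcal L_\alpha$ is meromorphic, with poles exactly at the points $1/\alpha_j$, counted with multiplicity. The law $\mathcal L_0$ is that of $G/\mathbb EG$.*

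**Example 1.3.** For $p=2$ and $\ell=1$, one has $G=\operatorname{GenGamma}(2,3)$. This law persists as long as $m\gg n^{1/3}$, even if almost all of the triangle is removed. Shortening only the first row, to $1\ll m\ll n^{1/3}$ cells, replaces it by the law of $GG'$, which is exponential. Thus part (b) interpolates along a factorization of the kind found in [2, Proposition 5.7]. ∎

Let us indicate the closest earlier work and the ideas that we borrow.

- For straight shapes, boundary entries were studied by Marchal [11] (rectangles), and by Gorin and Rahman [6] and Gorin and Xu [7] (staircases). Bulk limits are in [3] and exact formulas in [14]. Kuba [10] extended the urn results of [2]. For skew shapes, Sun [17] studied limit surfaces. We know of no earlier corner limit law for general inner shapes.
- The density method and the device of attaching a filament to the corner come from [2, 11]. The use of the FKG inequality for linear extensions goes back to Shepp [15]; see the survey [4].
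- Khare and Tao [9] proved that ratios of Schur polynomials are monotone, by a condensation argument which we reuse in Section 3.1.
- For $d_i=i-1$, the conditional laws of Section 2.2 are B-splines. Their limits were found by Curry and Schoenberg [5]; see also Olshanski and Vershik [13]. Section 5 extends the one-sided case of this picture to other patterns. Our $\alpha_j$ play the role of the frequencies of Vershik and Petrov [18], who also condition independent rows to interlace.
- The transition in (b) is analogous to that of Baik, Ben Arous, and Péché [1] for spiked random matrices.

### 1.3. Plan of the article

Section 2 expresses the conditional moments of the corner as ratios of Schur polynomials. Section 3 proves the Lipschitz inequality (Theorem 3.2). Section 4 derives a moment estimate valid for every skew shape (Theorem 4.2). Section 5 classifies the limit laws (Theorem 5.2). Section 6 shows that they all occur (Theorem 6.2), computes the crossover and the normalization, and proves Theorem 1.2.

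## 2. The density method for skew shapes

### 2.1. Order polytopes and filaments

A *filling* of a set of cells is a map $c\mapsto U_c\in[0,1]$ that **decreases** for the coordinatewise order. Let $V(\lambda/\mu)$ be the volume of the polytope of fillings, and let $U$ be the corner value of a uniform filling.

Ranking the values from largest to smallest gives a uniform tableau. Given this tableau, $U$ is the $W$-th smallest of $N$ independent uniform variables. Also, $s$ cells attached to the right of the corner have fillings of volume $U^s/s!$. With $x^{\overline s}$ denoting the rising factorial, this gives
$$\mathbb EU^s=\frac{\mathbb EW^{\overline s}}{(N+1)^{\overline s}}=s!\,\frac{V((\lambda+se_1)/\mu)}{V(\lambda/\mu)}.\tag{2.1}$$
In particular, $\rho=m\,\mathbb EU$.

For $\mu=\varnothing$, the hook length formula yields $\mathbb EU^s=\prod_{h\in H}h/(h+s)$. In that case $\mathbb EU=1/t$, and the moments of $U/\mathbb EU$ are
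$$M_s(d):=\prod_{h\in H}\frac{(1+1/h)^s}{1+s/h}=s!\prod_{i\ge2}\frac{1+s/d_i}{(1+1/d_i)^s}.\tag{2.2}$$
The second equality is Euler's product for $s!$. These products converge uniformly over all patterns.

**Lemma 2.1 (Monotonicity).** *Bounded increasing functions of a uniform filling of a finite poset $P$ are nonnegatively correlated. The restriction of this filling to a down-set $P'$ stochastically dominates a uniform filling of $P'$. For an up-set, the domination is reversed.*

*Proof.* The FKG inequality gives the first claim for every density satisfying $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$; see [8]. The indicator of the fillings is such a function. The density of the restriction to $P'$ is proportional to the volume of its extensions. This volume is increasing for a down-set and decreasing for an up-set, so the first claim, applied to $P'$, gives the others. ∎

Hence $\mathbb EU$ increases with $\mu$. Since the first row is a down-set, we also have $\mathbb EU\ge1/(m+1)$. Therefore
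$$\max(1/2,\ m/t)\le\rho\le m.\tag{2.3}$$

### 2.2. Conditioning on a diagonal

For $a\in\mathbb R^r$ and $u\in(0,\infty)^r$, put
$$S(a;u):=\frac{\det(u_j^{a_i})}{\prod_{i<j}(u_i-u_j)}.$$
This function is smooth and symmetric in $u$, and antisymmetric in $a$. By Descartes' rule of signs, it is positive when $a_1>\dots>a_r$, even if some $u_j$ coincide. Moreover $S(a;1^r)=\prod_{i<j}(a_i-a_j)/(j-i)$. Adding $c$ to all the exponents multiplies $S$ by $(u_1\cdots u_r)^c$.

For a pattern $d$, define
$$R_s(u)=R^d_s(u):=\frac{S(s,-d_2,\dots,-d_r;u)}{S(0,-d_2,\dots,-d_r;u)}.$$
It is a ratio of two Schur polynomials whose partitions differ by $s$ cells in the first row. It is homogeneous of degree $s$, and
$$R_s(1^r)=\prod_{i=2}^r(1+s/d_i).$$
We write $P_r:=R_1(1^r)$.

For $1\le k\le m$, the *$k$-th diagonal* of $\lambda/\mu$ consists of the cells $(i,\lambda_1-k+i)$ with $d_i<k$. Let $u_1>\dots>u_r$ be its values. Row $i$ has $a_i=k-1-d_i$ cells to the right of this diagonal.

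**Lemma 2.2 (Conditional moments).** *The density of $u$ is proportional to $\det(u_j^{a_i})\,g(u)$, where $g$ depends only on the cells on the diagonal or to its left. Moreover,*
$$\mathbb E(U^s\mid u)=\frac{s!}{k^{\overline s}}\,R_s(u).\tag{2.4}$$

*Proof.* The diagonal separates the shape, so the density factors into two volumes. We show by induction on $k$ that the right-hand volume is $\det(u_j^{a_i}/a_i!)$. This is clear for $k=1$.

The values $v_j$ on diagonal $k-1$ satisfy $u_{j+1}<v_j<u_j$, with $u_{r+1}=0$. There are $r$ of them if $a_r>0$, and $r-1$ if $a_r=0$. Integrating $\det(v_j^{a_i-1}/(a_i-1)!)$ gives $\det((u_j^{a_i}-u_{j+1}^{a_i})/a_i!)$. In both cases, column operations turn this into the claimed determinant.

Attaching a filament of $s$ cells replaces $a_1$ by $a_1+s$, which gives (2.4). ∎

The inner shape thus acts on the corner only through $u$.

## 3. Ratios of Schur polynomials

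### 3.1. Monotonicity and a formula for the gradient

Put $d+z:=(0,d_2+z,d_3+z,\dots)$ and
$$Q_z:=R_{z+1}/R_z=R_1^{d+z},\qquad\text{so that}\qquad R_s=Q_0\cdots Q_{s-1}.$$
Let $\widetilde R_s$ be the ratio attached to the pattern $(0,1,1+d_2,1+d_3,\dots)$.

**Lemma 3.1.** *The following hold on $(0,\infty)^r$.*

1. *$R_s^d$ is nonincreasing in each $d_i$. This remains true for real $s>0$ and real $0<d_2<\dots<d_r$.*
2. *$0<\partial_jR_1\le1$.*
3. *$\partial_jR_s(u)=\widetilde R_{s-1}(u,u_j)\,\partial_jR_1(u)$ for $s\ge1$.*

*Proof.* (1) Let $b$ list the exponents $-d_l$ with $l\ne1,i$, and write $[x,y]=S(x,y,b;u)$. Let $y>y'$ be two admissible values of $-d_i$. The Plücker relation reads
$$[s,y][0,y']-[s,y'][0,y]=[s,0][y,y'].$$
No entry of $b$ lies between $y'$ and $y$. Hence the right side is positive, and so is $[0,y][0,y']$. Dividing by the latter proves (1).

(2) Let $w$ be $u$ with $u_j$ deleted, and let $b\in\mathbb R^{r-1}$. The Desnanot–Jacobi identity gives
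$$S(x,b;y,w)S(x',b;y',w)-S(x,b;y',w)S(x',b;y,w)=(y-y')\,S(b;w)\,S(x,x',b;y,y',w).$$
Letting $y,y'\to u_j$, we obtain
$$\partial_j\frac{S(x,b;u)}{S(x',b;u)}=\frac{S(b;w)\,S(x,x',b;u,u_j)}{S(x',b;u)^2}.\tag{3.1}$$
Take $a=(-d_1,\dots,-d_r)$. By (3.1), each ratio $S(a+e_i;u)/S(a;u)$ either vanishes identically or has positive partial derivatives. The first ratio is $R_1$, and their sum is $\sum_j u_j$ by Pieri's rule. This proves (2).

(3) Divide (3.1) for $(x,x')=(s,0)$ by (3.1) for $(x,x')=(1,0)$, and subtract 1 from all the exponents. ∎

By (2), each $Q_z$ is Lipschitz, so $R_s$ extends continuously to $[0,\infty)^r$. Expanding along the last column shows that $R_s(u,0)=R_s(u)$. We may therefore regard $R_s$ as an increasing function on finitely supported nonnegative sequences. Since $Q_z(y)=y$ in one variable,
$$R_1=Q_0\ge Q_1\ge Q_2\ge\dots\ge\max_j u_j.\tag{3.2}$$

### 3.2. A Lipschitz inequality

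**Theorem 3.2.** *For every pattern, every $r$, every integer $s\ge2$, and all $u,v\in[0,\infty)^r$ with $R_1(u)=R_1(v)=R$,*
$$|R_s(u)-R_s(v)|\le(s-1)\,3^{s-2}R^{s-1}\,\|u-v\|_\infty.$$

*Proof.* By homogeneity and continuity, we may assume that $R=1$, that $u\neq v$, and that all coordinates are positive.

*Step 1: the gradients of $R_s$ and $R_1$ are almost proportional.* Let $w$ be a positive vector with $R_1(w)=1$. Then $w_j\le1$ by (3.2), and Euler's relation gives $\sum_jw_j\partial_jR_1=1$. By (3.2), Euler's relation for $R_2$, and Lemma 3.1(3),
$$2\ge2R_2(w)=\sum_jw_j\,\partial_jR_1(w)\,\widetilde R_1(w,w_j)\ge\widetilde R_1(w,0).$$
Hence $\widetilde R_1(w,y)\le3$ for $0\le y\le1$.

The function $c(y):=\widetilde R_{s-1}(w,y)$ is a product of $s-1$ factors. Each is increasing and 1-Lipschitz in $y$, and is at most 3 on $[0,1]$. With $C=(s-1)3^{s-2}$, it follows that
$$0\le\partial_jR_s(w)-c(0)\,\partial_jR_1(w)\le C\,w_j\,\partial_jR_1(w).\tag{3.3}$$
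The right-hand sides sum to $C$.

*Step 2: a short path in the level set.* Write $v-u=f_+-f_-$, with positive and negative parts. Both are nonzero, since $R_1$ is strictly increasing.

The function $R_1(u+\sigma f_+-\tau f_-)$ on $[0,1]^2$ has positive derivative in $\sigma$ and negative derivative in $\tau$. It equals 1 at $(0,0)$ and at $(1,1)$. Its level set at 1 is therefore a smooth increasing curve joining these two points.

Along this curve, the term $c(0)\,dR_1$ vanishes. So (3.3) gives
$$-C\|f_-\|_\infty\,d\tau\le dR_s\le C\|f_+\|_\infty\,d\sigma,$$
and integration finishes the proof. ∎

**Corollary 3.3.** *Let $\theta_z:=Q_{z+1}(1^r)/Q_z(1^r)=\prod_{i=2}^r\big(1-(d_i+z+1)^{-2}\big)$, which lies in $[\frac12,1]$. For $u\in[0,\infty)^r$,*
$$|Q_{z+1}(u)-\theta_zQ_z(u)|\le\max_ju_j.$$

*Proof.* Choose $c\in[0,\max u_j]$ such that $Q_z(c,\dots,c)=Q_z(u)$. Apply Theorem 3.2 with $s=2$ to the pattern $d+z$, and divide by $Q_z(u)$. ∎

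## 4. Moments of the corner

### 4.1. Concentration of the conditional mean

Let $\mathbb E_z$ denote expectation for the shape $(\lambda+ze_1)/\mu$. The $k$-th diagonal of $\lambda/\mu$ is the $(k+z)$-th diagonal of this shape. By Lemma 2.2, its law under $\mathbb E_z$ is the original law biased by $R_z(u)$, and $\mathbb E_z(U\mid u)=Q_z(u)/(k+z)$.

**Proposition 4.1.** *For every skew shape and every $k\le m$, the $k$-th diagonal satisfies*
$$\mathbb E\,R_1(u)^2\le\Big(1+\frac1k\Big)\big(\mathbb ER_1(u)\big)^2,\qquad \mathbb E\left|\frac{R_s(u)}{\mathbb ER_s(u)}-1\right|\le\frac s{\sqrt k}.$$

*Proof.* Put $\Pi=u_1\cdots u_r$. Add one cell to each of the first $r$ rows of $\lambda$, and write $\mathbb E^*$ for the resulting skew shape. By Lemma 2.2, the law of $u$ is now biased by $\Pi$, and $\mathbb E^*(U\mid u)=R_1(u)/(k+1)$.

Translate the new shape one step to the left, so that the two corners coincide. The two shapes then intersect in
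$$\{(i,j):\mu_i<j\le\lambda_i-\mathbf 1_{i>r}\}.$$
This set is an up-set of the translated shape and a down-set of $\lambda/\mu$. Lemma 2.1 gives $\mathbb E^*U\le\mathbb EU$, that is,
$$\frac{\mathbb E(R_1\Pi)}{\mathbb E\Pi}\le\Big(1+\frac1k\Big)\mathbb ER_1.\tag{4.1}$$

Euler's relation gives $u_j\partial_jR_1\le R_1$, so both $R_1$ and $\Pi/R_1$ are increasing. By Lemma 2.1, $\mathbb E_1\Pi\ge\mathbb E_1(R_1)\,\mathbb E_1(\Pi/R_1)$. This says that the left side of (4.1) is at least $\mathbb ER_1^2/\mathbb ER_1$, which proves the first inequality.

Applying it to $(\lambda+ze_1)/\mu$ gives
$$\mathbb E\left|\frac{R_{z+1}}{\mathbb ER_{z+1}}-\frac{R_z}{\mathbb ER_z}\right|=\mathbb E_z\left|\frac{Q_z}{\mathbb E_zQ_z}-1\right|\le\frac1{\sqrt{k+z}}.$$
Summing over $z<s$ proves the second. ∎

### 4.2. Higher moments

**Theorem 4.2 (Universality of the moments).** *For each integer $s\ge1$ there is a constant $C_s$ such that, for every skew shape $\lambda/\mu$ with $m\ge1$,*
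$$\big|\mathbb EZ^s-M_s(d)\big|\le\frac{C_s}\rho\le C_s\,\frac{t(\lambda)}m,$$
*where $d$ is the pattern of $\lambda$.*

*Proof.* Take $k=m$, and put $\rho_z:=\mathbb E_zQ_z=\mathbb ER_{z+1}/\mathbb ER_z$. Then
$$\rho_0=\rho,\qquad \rho_z=(m+z)\,\mathbb E_zU\le m+z,\qquad \rho_{z+1}=\frac{\mathbb E_z(Q_zQ_{z+1})}{\rho_z}.$$
Corollary 3.3 and Proposition 4.1 give
$$|\rho_{z+1}-\theta_z\rho_z|\le1+\frac{\rho_z}{m+z}\le2.$$
Hence $|\rho_z/\rho-\theta_0\cdots\theta_{z-1}|\le2z/\rho$. Multiplying over $z<s$ and using $\rho\ge\frac12$, we get
$$\frac{\mathbb ER_s}{\rho^s}=\frac{R_s(1^r)}{P_r^s}+O_s(1/\rho).$$
The factors of (2.2) with $d_i\ge m$ have product $1+O_s(1/m)$, and $m^s/m^{\overline s}=1+O_s(1/m)$. Since $\rho\le m$, formula (2.4) yields
$$\mathbb E(U/\mathbb EU)^s=M_s(d)+O_s(1/\rho).$$
In particular, these moments are bounded uniformly over all shapes.

Finally, (2.1) and $0\le W^{\overline s}-W^s=O_s(W^{s-1})$ give
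$$\mathbb EZ^s=\mathbb E(U/\mathbb EU)^s+O_s(1/\mathbb EW).\tag{4.2}$$
As $\mathbb EW\ge\rho$, the first inequality follows. The second is (2.3). ∎

## 5. Limit distributions

From now on, $d$ is a fixed pattern with $\sum_{i\ge2}1/d_i=\infty$. Thus $P_r\to\infty$, and
$$\Theta_z(d):=\prod_{i\ge2}\frac{1+1/(d_i+z)}{1+1/d_i}\longrightarrow0\qquad(z\to\infty).$$
Note that $\Theta_z=\lim_{r\to\infty}\theta_0\cdots\theta_{z-1}$ and $M_s(d)=s!\,\Theta_0\cdots\Theta_{s-1}$.

### 5.1. The family of limit laws

Define
$$\Omega:=\{\alpha_1\ge\alpha_2\ge\dots\ge0:\ R_1(\alpha_1,\dots,\alpha_q)\le1\text{ for all }q\}.$$
By Lemma 3.1(2), it contains every nonincreasing nonnegative sequence of sum at most 1. Its elements satisfy $\alpha_j\le1/P_j$, so $\Omega$ is compact for the supremum norm.

Let $\Omega^\circ$ be the set of finitely supported $\alpha\in\Omega$ with $R_1(\alpha)=1$. This set is dense. Indeed, given $\alpha\in\Omega$ and $r$, some $c\in[0,1/P_r]$ puts $(\max(\alpha_j,c))_{j\le r}$ in $\Omega^\circ$, and this point is within $1/P_r$ of $\alpha$.

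By Theorem 3.2, the restriction of $R_s$ to $\Omega^\circ$ has a unique continuous extension $g_s:\Omega\to[0,1]$. We define **$\mathcal L_\alpha$ as the law with moments $s!\,g_s(\alpha)$**.

This law exists. By (2.4), the numbers $s!R_s(u)k^s/k^{\overline s}$ form a moment sequence. Pad $u\in\Omega^\circ$ with coordinates tending to zero, let $k\to\infty$, and then let $u\to\alpha$. The limit is again a moment sequence. It is bounded by $s!$, so it determines its law, and $\alpha\mapsto\mathcal L_\alpha$ is continuous. Approximating $0$ by constant vectors shows that $\mathcal L_0$ has moments $M_s(d)$.

### 5.2. Poles of the moment generating function

**Lemma 5.1.** *Let $d^{(n)}\to d$ coordinatewise. Let $u^{(n)}$ be nonincreasing, nonnegative, and finitely supported, with $R_1^{d^{(n)}}(u^{(n)})=1$. Suppose that $u_j^{(n)}\to\alpha_j$ and $R_s^{d^{(n)}}(u^{(n)})\to g_s$ for all $j$ and $s$. Then $\Phi(x)=\sum_s g_sx^s$ extends meromorphically to $\mathbb C$. Its poles are exactly the points $1/\alpha_j$ with $\alpha_j>0$, counted with multiplicity.*

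*Proof.* For sequences, put $(T_yf)(s)=f(s+1)-yf(s)$. We first drop the index $n$ and work with a positive vector $u$; the bounds extend by continuity. The branching rule for Schur polynomials reads
$$S(a;y,w)=\sum_{a_i>b_i\ge a_{i+1}}y^{\sum a_i-\sum b_i-(r-1)}\,S(b;w).$$
In $S(a+(s+1)e_1;y,w)-yS(a+se_1;y,w)$, only the terms with $b_1=a_1+s$ survive. Hence
$$R_{s+1}^d(y,w)-yR^d_s(y,w)=\sum_{d'}c_{d'}R_s^{d'}(w).\tag{5.1}$$
Here $d_i\le d'_i\le d_{i+1}$, and the coefficients $c_{d'}\ge0$ do not depend on $s$. Taking $s=0$ shows that their sum is $R_1^d(y,w)-y$.

Apply (5.1) successively with $y=u_1,\dots,u_q$. At step $j$, a term with pattern $d'$ is replaced by a combination of total mass $R_1^{d'}(u_j,u_{j+1},\dots)-u_j$. By Lemma 3.1, this mass is at most 1. With $e=d'_2\le D:=d_{q+1}$, it is at least
$$R_1^{d'}(u_j,u_{j+1})-u_j=\frac{u_{j+1}^{e}}{u_j^{e-1}+u_j^{e-2}u_{j+1}+\dots+u_{j+1}^{e-1}}\ge\frac{u_{q+1}^D}{D}.$$
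Put $w=(u_{q+1},u_{q+2},\dots)$. By (3.2) and Lemma 3.1(1),
$$\big(u_{q+1}^D/D\big)^q\,u_{q+1}^s\le\big(T_{u_q}\cdots T_{u_1}R_\bullet(u)\big)(s)\le R_s(w),\tag{5.2}$$
where the prefactor is 1 if $q=0$.

Corollary 3.3, applied to $w$ padded with zeros, gives $Q_z(w)\le\Theta_z+zu_{q+1}$. By (3.2), $R_s(w)\le(\Theta_z+zu_{q+1})^{s-z}$ for $s\ge z$.

Now let $n\to\infty$, and note that $\alpha\in\Omega$. The middle term of (5.2) tends to the coefficient of $x^{s+q}$ in
$$\Phi_q(x):=\Phi(x)\prod_{j\le q}(1-\alpha_jx).$$
So, for every $z$, the radius of convergence of $\Phi_q$ lies between $1/(\Theta_z(d)+z\alpha_{q+1})$ and $1/\alpha_{q+1}$.

Choosing first $z$ and then $q$ large makes this radius arbitrarily large. Thus $\Phi$ is meromorphic, and its poles are among the $1/\alpha_j$, with at most the stated multiplicities. If $\alpha_{q+1}>\alpha_{q+2}$, the upper bound on the radius forces $\Phi_q$ to have a pole at $1/\alpha_{q+1}$. Hence every multiplicity is attained. ∎

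Taking $d^{(n)}=d$ identifies the poles of the moment generating function of $\mathcal L_\alpha$. In particular, the laws $\mathcal L_\alpha$ are pairwise distinct.

### 5.3. The classification

**Theorem 5.2 (Limit laws of the corner).** *Let $\lambda^{(n)}$ approach $d$, and let $\mu^{(n)}\subset\lambda^{(n)}$ be arbitrary with $m\to\infty$.*

1. *The sequence $Z$ is tight. Every subsequential limit is some $\mathcal L_\alpha$, and all moments converge along that subsequence.*
2. *$Z\to\mathcal L_\alpha$ if and only if the $m$-th diagonal satisfies $u_j/\rho\to\alpha_j$ in probability for each $j$. In that case $1/\rho\to\alpha_1$.*
3. *$Z\to\mathcal L_0$ if and only if $\rho\to\infty$.*

*Proof.* Every fixed row has at least $m-O(1)$ cells. Hence $\mathbb EW\ge(N+1)/(m+1)\to\infty$.

Take any $k=k_n\to\infty$ with $k\le m$. Let $\hat u=u/R_1(u)$ be the normalized $k$-th diagonal, the ratios being taken for the pattern of $\lambda^{(n)}$. By (2.4), Proposition 4.1, and (4.2),
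$$s!\,R_s(\hat u)-\mathbb EZ^s\longrightarrow0\quad\text{in probability, for every }s.\tag{5.3}$$
Consequently there are events $\mathcal A_n$, of probability tending to 1, on which this convergence is uniform for each $s$.

(1) Let $k$ grow so slowly that the pattern of $\lambda^{(n)}$ agrees with $d$ below $k$. Then $\hat u\in\Omega^\circ$. Choose one realization in each $\mathcal A_n$. By compactness, every subsequence has a further subsequence along which these realizations converge to some $\alpha\in\Omega$. Along it, (5.3) gives $\mathbb EZ^s\to s!\,g_s(\alpha)$.

(2) Now take $k=m$, and suppose that $Z\to\mathcal L_\alpha$. If some $\hat u_j$ did not converge to $\alpha_j$ in probability, we could choose realizations in $\mathcal A_n$ converging coordinatewise, along a subsequence, to some $\alpha'\ne\alpha$. By (5.3) and Lemma 5.1, the series $\sum g_s(\alpha)x^s$ would have its poles at the $1/\alpha'_j$, a contradiction.

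Since $R_1(u)/\rho\to1$ by Proposition 4.1, we get $u_j/\rho\to\alpha_j$. The converse follows by applying this to each subsequential limit in (1). Finally, $u_1$ is the leftmost value of the first row. By Lemma 2.1 it dominates the maximum of $m$ uniform variables, so $u_1\to1$.

(3) This follows from (2), as $0\le u_j\le1$. ∎

## 6. The phase transition

In Sections 6.1 and 6.2, the outer shapes $\lambda=\lambda^{(n)}$ approach $d$ and satisfy $t\to\infty$. By (2.3) and Theorem 5.2, the limit is $\mathcal L_0$ whenever $m/t\to\infty$. We now explore the range $m=O(t)$.

Since $|H|=\lambda_1$, we have $t\le\lambda_1+1$ and $\prod_{h\in H,\,h\ge\lambda_1}(1+1/h)\le2$. Writing $\lambda_1=\prod_{j<\lambda_1}(1+1/j)$ then shows that $\liminf\lambda_1/t\ge P_r/2$ for each $r$. Thus $t=o(\lambda_1)$.

### 6.1. Every limit law occurs

Fix $1=\beta_1\ge\dots\ge\beta_q>0$. Let $\mu(m)$ be the partition with $q$ rows that leaves $m_j=\lfloor m/\beta_j\rfloor$ cells in row $j\le q$.

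Consider the *independent model*, in which these $q$ rows and the upper diagram $\lambda^-=(\lambda_{q+1},\lambda_{q+2},\dots)$ receive independent uniform fillings. Let $F(m)$ be the probability that the result is a filling of $\lambda/\mu(m)$. Conditioned on this event, it is a uniform filling.

**Lemma 6.1.** *If $m\to\infty$ and $m=O(t)$, then $F(m)=e^{-o(m)}$. On the $m$-th diagonal of $\lambda/\mu(m)$, we have $u_j\to\beta_j$ for $j\le q$ and $u_{q+1}\to0$ in probability. Moreover, $\mathbb Eu_{q+1}=O(m/t)$.*

*Proof.* The shapes $\lambda^-$ approach the pattern $d^-_i=d_{q+i}-d_{q+1}$, whose reciprocals also have infinite sum. For large $n$, their first-row hook lengths are the positive numbers $h-d_{q+1}$ with $h\in H$. Hence $t(\lambda^-)\ge t/(d_{q+1}+1)$.

Let $\zeta$ be the value of the cell $(q+1,\mu_q+1)$ in the independent model. It is the largest value on the diagonal $k=\lambda_{q+1}-\mu_q=O(m)$ of $\lambda^-$. By (3.2), (2.4), and (2.2),
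$$\mathbb E\zeta^s\le\frac{k^{\overline s}}{t(\lambda^-)^s}\Big(\prod_{z<s}\Theta_z(d^-)+o(1)\Big).$$
For $s=1$, this gives $\mathbb E\zeta=O(m/t)$. For any $\eta\in(0,1)$, it gives
$$\limsup_n\mathbb P(\zeta>\eta)\le(C/\eta)^s\prod_{z<s}\Theta_z(d^-),$$
and the right side tends to 0 as $s\to\infty$. Hence $\zeta\to0$ in probability. Since $\lambda^-$ is an up-set, $u_{q+1}$ is stochastically dominated by $\zeta$. This proves both claims about $u_{q+1}$.

The independent model produces a filling whenever the following three events hold:

- $\zeta<\eta$;
- all values in the first $q$ rows exceed $\eta$;
- for $j<q$ and $i\le m_j$, the $i$-th smallest value of row $j$ exceeds that of row $j+1$.

The third event depends only on relative order, so the three are independent. Its probability is the number of standard tableaux of shape $(m_q,\dots,m_1)$ divided by the corresponding multinomial coefficient. By the hook length formula, this is at least $(m_q+q)^{-q^2}$. Therefore
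$$F(m)\ge(1-o(1))\,(1-\eta)^{qm_q}\,(m_q+q)^{-q^2}.$$
As $\eta$ is arbitrary, $F(m)=e^{-o(m)}$.

In the independent model, $u_j$ is the $(m-d_j)$-th smallest of $m_j$ uniform variables. It deviates from $\beta_j$ by a fixed amount with probability at most $e^{-cm}$. Dividing by $F(m)$ finishes the proof. ∎

**Theorem 6.2 (Realization).** *For every $\alpha\in\Omega$, there are inner shapes $\mu^{(n)}\subset\lambda^{(n)}$ with $m\to\infty$ and $Z\to\mathcal L_\alpha$.*

*Proof.* The nonzero finitely supported $\alpha$ with $R_1(\alpha)<1$ are dense in $\Omega$. By continuity and a diagonal argument, it suffices to treat these. Write $\alpha=\alpha_1\beta$, and let $\rho(m)$ be the value of $\rho$ for $\lambda/\mu(m)$.

For $m_0=\lfloor t^{1/3}\rfloor$, Lemmas 3.1(2) and 6.1 give
$$\rho(m_0)=\mathbb ER_1(u)\le\mathbb ER_1(u_1,\dots,u_q)+m_0\,\mathbb Eu_{q+1}\longrightarrow R_1(\beta)<1/\alpha_1.$$
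On the other hand, $\rho(\lceil t/\alpha_1\rceil)\ge1/\alpha_1$ by (2.3).

Since $\mu(m+1)\subset\mu(m)$, we have $\rho(m+1)\le(1+1/m)\rho(m)$. So the first $m>m_0$ with $\rho(m)\ge1/\alpha_1$ satisfies $\rho(m)\to1/\alpha_1$. Lemma 6.1 gives $u_j/\rho\to\alpha_j$ for every $j$, and Theorem 5.2 applies. ∎

**Remark (The error in Theorem 4.2).** For $d_i=i-1$, one has $2R_2(u)=(\sum u_j)^2+\sum u_j^2$. If $\alpha$ consists of $q$ terms equal to $1/q$, then $\rho\to q$ and $\mathbb EZ^2-M_2(d)\to1/q$. Theorem 6.2 realizes this inside rectangles with $n$ rows and $n^2$ columns. Hence the order $1/\rho$ cannot be improved uniformly over all shapes.

### 6.2. Removing one row: the crossover law

Let $\xi_2,\xi_3,\dots$ be independent standard exponential variables, and put
$$Y_r:=\prod_{i=2}^r(1+1/d_i)\,e^{-\xi_i/d_i},\qquad Y:=\lim_{r\to\infty} Y_r.$$
The logarithms converge in $L^2$, uniformly over all patterns, and $\mathbb EY_r^s\le\mathbb EY^s=s!/M_s(d)\le s!$.

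If $Z_0\sim\mathcal L_0$ is independent of $Y$, then $Z_0Y$ is a standard exponential variable. The variable $Y$ has a density. It is unbounded, because $Z_0$ has an entire moment generating function and $Z_0Y$ does not. Let $Y^{(x)}$ be $Y$ conditioned on $Y>x$. Its mean $\psi(x)$ is continuous on $[0,\infty)$.

**Proposition 6.3.** *If $\mu=(\lambda_1-m)$, $m\to\infty$, and $m/t\to x\in[0,\infty)$, then $\rho\to\psi(x)$ and $mW/N\to Z_0Y^{(x)}$ in law.*

*Proof.* *Step 1: the laws with one pole.* Let $y>1$, and write $f[a]$ for the divided difference of $f$ at $a_1,\dots,a_r$. Up to a factor independent of $a$,
$$S(a;y,1^{r-1})=\prod_{i<j}(a_i-a_j)\cdot(v\mapsto y^v)[a].\tag{6.1}$$
At the nodes $s,-d_2,\dots,-d_r$, the Hermite–Genocchi formula writes this divided difference as
$$\int\big(ye^{-\sum v_i}\big)^s\,e^{-\sum d_iv_i}\,dv_2\cdots dv_r,$$
over $v_i\ge0$ with $\sum v_i<\log y$. Therefore
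$$R_s(y,1^{r-1})=y^s\,\frac{R_s(1^r)}{P_r^s}\ \mathbb E\big(Y_r^s\mid Y_r>P_r/y\big).\tag{6.2}$$
Take $y=P_r/x$ and let $r\to\infty$. We find that $\mathcal L_{(1/\psi(x),0,0,\dots)}$ is the law of $Z_0Y^{(x)}/\psi(x)$. The case $x=0$ follows by continuity. By Lemma 6.1 and Theorem 5.2, it remains to prove that $\rho\to\psi(x)$.

*Step 2: averaging over the length of the first row.* This step uses the one-row case of the binomial formula of [12]. Let $L$ be the number of rows of $\lambda$, and put $a_i=\lambda_i+L-i$ and $K=a_1$. Here $R_1$, $P_L$, and $Y_L$ refer to the pattern of $\lambda$, so that $tP_L=K+1$.

Let $V_j$ and $\bar U_j$ be the volume and the mean corner value when $j$ cells are left in the first row. Set $\bar U_0=F(0)=1$, so that $V_j=V_0F(j)/j!$. Aitken's formula [16, Corollary 7.16.3] states that $V(\lambda/\mu)=\det\big(1/(\lambda_i-\mu_l-i+l)!\big)$. It gives
$$V_j\prod_ia_i!=(K-j)!\,\prod_{i<l}(a_i-a_l)\cdot\Big(v\mapsto\tbinom v{K-j}\Big)[a].$$
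Insert $y^v=\sum_k(y-1)^k\binom vk$ in (6.1), for both $a$ and $a+e_1$. Using (2.1), we obtain
$$\frac{R_1(y,1^{L-1})}{K+1}=\sum_{j=0}^{\lambda_1}\pi_j\bar U_j+\pi_0\,\frac{y-1}{K+1},\qquad \pi_j\propto\binom Kj(y-1)^{K-j}F(j),\tag{6.3}$$
where $\sum\pi_j=1$. The last term comes from $k=K+1$.

Fix $\kappa>0$ and take $y=(K+1)/(\kappa m)$. Then $\pi$ is a binomial law of mean asymptotic to $\kappa m$, biased by $F$. We have $F\le1$, and $F(\lfloor\kappa m\rfloor)=e^{-o(m)}$ by Lemma 6.1. Hence, for each $\varepsilon>0$, the set $\{|j-\kappa m|>\varepsilon m\}$ has $\pi$-mass at most $e^{-cm}$.

By (6.2), $m$ times the left side of (6.3) tends to $\psi(\kappa x)/\kappa$. The sequence $\bar U_j$ is nonincreasing and at most 1, and $\rho=m\bar U_m$. So (6.3) yields
$$\liminf\rho\ge\frac{\psi(\kappa x)}{\kappa}\quad(\kappa>1),\qquad\limsup\rho\le\frac{\psi(\kappa x)}{\kappa}\quad(\kappa<1).$$
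Letting $\kappa\to1$ finishes the proof. ∎

**Proof of Theorem 1.2.** For the triangle, $H=\{j(p+\ell)+i:\ 0\le j<n,\ p\le i<p+\ell\}$. Stirling's formula gives
$$\prod_{h\in H}\frac h{h+s}\sim n^{-s(1-\delta)}\prod_{i=p}^{p+\ell-1}\frac{\Gamma\big(\frac{i+s}{p+\ell}\big)}{\Gamma\big(\frac i{p+\ell}\big)}=n^{-s(1-\delta)}\,\mathbb EG^s.$$
Thus $t\sim n^{1-\delta}/\mathbb EG$, and $\mathcal L_0$ is the law of $G/\mathbb EG$. By the Gauss multiplication formula, $\mathbb E(GG')^s=s!$, so $Y$ has the law of $G'\,\mathbb EG$.

Part (a) now follows from Theorem 5.2 and (2.3). Part (b) is Proposition 6.3. Part (c) follows from Lemma 5.1 and Theorems 5.2 and 6.2. ∎

### 6.3. The normalizing constant

When $\rho\to\infty$, the inner shape affects only the scale of $W$. For a straight hypotenuse, this scale is a power mean of the values on a diagonal.

**Proposition 6.4.** *Suppose that $d_i=(i-1)/\delta+O(1)$, that the pattern of $\lambda^{(n)}$ agrees with $d$ below $m$, and that $\rho\to\infty$. On the $m$-th diagonal, put*
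$$A:=\Big(\frac1r\sum_{j=1}^ru_j^{1/\delta}\Big)^{\delta}.$$
*Then $\rho/(P_rA)\to1$ in probability. In particular, for triangles,*
$$\Big(\frac m{p+\ell}\Big)^{1-\delta}\frac W{NA}\ \xrightarrow{\ \mathcal L\ }\ G.$$

*Proof.* Put $v_j=u_j^{1/\delta}$ and $\sigma=\sum v_j$. Let $f(x)$ be $R_x(u)$ for the real sequence $((i-1)/\delta)_{i\ge1}$. Then $f(s/\delta)$ is the complete symmetric polynomial $h_s(v)$.

By Lemma 3.1(1), $f(x+c)/f(x)$ is nonincreasing in $x$ for each $c>0$, so $\log f$ is concave. If $|d_i-(i-1)/\delta|\le C$ and $z\ge C$, the same lemma gives
$$\frac{f(z+C+1)}{f(z+C)}\le Q_z(u)\le\frac{f(z-C+1)}{f(z-C)}.$$
Since $v_j\le1$, Newton's identity gives $\sigma h_s\le(s+1)h_{s+1}\le(\sigma+s)h_s$. Comparing slopes of $\log f$, we find a constant $C'$ such that, for large fixed $z$,
$$\frac\sigma{\delta z+C'}\le Q_z(u)^{1/\delta}\le\frac\sigma{\delta z-C'}+1.$$
The same bounds hold at $1^r$, with $\sigma=r$.

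By Proposition 4.1, $R_1(u)/\rho\to1$, so $R_1(u)\to\infty$ in probability. Corollary 3.3 then gives $Q_z(u)\to\infty$ and $Q_z(u)/Q_z(1^r)\sim R_1(u)/P_r$. Divide the two sets of bounds, let $n\to\infty$, and then let $z\to\infty$. This proves the first claim.

For triangles, use $P_r/m=\prod_{h\in H,\,h<m}h/(h+1)\sim\mathbb EG\,((p+\ell)/m)^{1-\delta}$ and Theorem 1.2(a). ∎

Moreover, $1/t\le\mathbb EU\le P_r/m$ by (2.3) and (2.4). So if $m$ is of order $n$ in a triangle, then $\mathbb EW$ is of order $n^{1+\delta}$ for every inner shape, as in the straight case.

## 7. Conclusion and further work

We have shown that the parameter $\rho$ alone decides whether the corner of a skew triangle has the generalized gamma product law. We have also identified all the laws that can replace it when $m\to\infty$. Three questions are not settled here.

- **Joint laws.** We classified the law of one cell. It is natural to expect that $\alpha$ determines the limit of every finite window around the corner, in line with the conjecture of [18] on frequencies.
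- **Degenerate slopes.** Theorem 4.2 needs no hypothesis on the boundary, but the classification assumes $\sum1/d_i=\infty$. Also, for $d_i=i-1$ the law $\mathcal L_0$ is a point mass, and a finer scaling is needed to see the fluctuations.
- **Rates for a fixed pattern.** The error $1/\rho$ is optimal over all shapes, but it may be smaller for a given periodic boundary.
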